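\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,longtable}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{corollary}[Th]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Leib}{\mathfrak{Leib}}
\newcommand{\A}[1]{\mathfrak{A}_{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}_2}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\sloppy

\noindent{\Large The geometric classification of five dimensional Leibniz algebras}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We prove that the variety $\Leib_5$ of five dimensional complex Leibniz algebras has dimension $24$, exactly $58$ irreducible components and exactly $16$ rigid algebras, and we list them. For every $n\ge4$ we determine the components of $\Leib_n$ on which the left annihilator has codimension at most two. We also add a missing rigid algebra to the description of $\Leib_4$ by Ismailov, Kaygorodov and Volkov.

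\smallskip

\noindent{\bf Keywords:} Leibniz algebra, irreducible component, rigid algebra, degeneration, Cartan subalgebra

\smallskip

\noindent{\it 2020 MSC}: 17A32, 14D06, 14L30.

\section{Introduction}

The multiplications on a fixed vector space that satisfy given identities form an affine variety. The geometric classification problem asks for its irreducible components and its open orbits. The answer is known, for example, for Lie algebras up to dimension seven \cite{CD84}. Many other cases are collected in the survey \cite{KKP}.

A {\it Leibniz algebra} is an algebra whose right multiplications are derivations:
$$(uv)w=(uw)v+u(vw).$$
Ismailov, Kaygorodov and Volkov treated the variety $\Leib_n$ of $n$-dimensional Leibniz algebras for $n=3$ in \cite{IKV3} and for $n=4$ in \cite{IKV}. In dimension five, the subvariety of nilpotent algebras was shown to have ten components in \cite{AKK}. There are also algebraic classifications of the five dimensional solvable algebras with a three dimensional nilradical \cite{KRS} and of the symmetric ones \cite{CK}. In arbitrary dimension some particular components are known. For instance, semisimple Leibniz algebras are rigid \cite{FW}, and so is the solvable extension of the null-filiform algebra (see \cite{KLMO}). To our knowledge, the components of $\Leib_5$ have not been determined.

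The method of \cite{IKV} starts from a list of all algebras of the given dimension. We use no such list. We regard an algebra as a module over its quotient by the left annihilator, and we classify only the algebras that cannot be deformed further. In this way we show that $\Leib_5$ has $58$ irreducible components and $16$ rigid algebras. For $n\ge6$ our result is partial: we find all components on which this quotient has dimension at most two. For $n=4$ we obtain the $16$ components of \cite{IKV} and one more, given by an algebra absent from the tables of that paper.\footnote{The survey \cite{KKP} quotes the number $17$ from \cite{IKV}. We compare with the arXiv version of \cite{IKV} that lists $16$ components and $5$ rigid algebras.}

\section{Definitions and notation}

The ground field is $\CC$, and $V$ is a space of dimension $n$. The group $GL(V)$ acts on $\Leib_n\subset Hom(V\otimes V,V)$, and its orbits are the isomorphism classes. An algebra is {\it rigid} if its orbit is open. For a family $\mathfrak A$ of algebras, $\overline{O(\mathfrak A)}$ is the Zariski closure of the union of the orbits of its members.

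For a Leibniz algebra $A$ we use the following notation:
\begin{enumerate}
\item $R_v$ is the operator $u\mapsto uv$;
\item $A^{(+2)}$ is the span of the elements $uv+vu$;
\item $K=Ann_L(A)=\{a\mid Aa=0\}$ is the left annihilator, an ideal containing $A^{(+2)}$;
\item $\g$ is the Lie algebra $A/K$, and $d=\dim\g$.
\end{enumerate}
The {\it rank} of $A$ is the least multiplicity of the eigenvalue $0$ among the operators $R_v$. We call $A$ {\it deformable} if it lies in the closure of the set of algebras of smaller rank. We call $A$ {\it tight} if $A^{(+2)}=K$. The non-abelian two dimensional Lie algebra is denoted by $\rr$, and the three dimensional Heisenberg algebra by $\mathfrak n_3$.

\section{Methods}

The Leibniz identity can be written as $R_{uv}=[R_v,R_u]$. It says that $A$ is a right $\g$-module, which is the point of view of \cite{LP}. To check that a table below defines a Leibniz algebra, it suffices to verify this relation for $u,v$ in a basis of a complement to $K$.

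The tight algebras with a given $d$ are defined by $\dim A^{(+2)}\ge n-d\ge\dim K$. Hence they form an open subset of $\Leib_n$ (a similar argument appears in \cite[Lemma 5.7]{BST}). On this subset the conditions ``$\g$ is non-abelian'' and ``$\g$ has rank one'' are open. In particular, the closures of two families whose general members are tight with different $d$ do not contain each other.

As in the work of Carles on Lie algebras \cite{Car,CD84}, we use weights. A Cartan subalgebra $\h$ of $\g$ gives a decomposition into generalized weight spaces
$$A=H\oplus N,\qquad H=A_0,\qquad N=\bigoplus_{\alpha\ne0}A_\alpha .$$
Here $A_\alpha A_\beta\subset A_{\alpha+\beta}$, $A_\alpha/K_\alpha=\g_\alpha$, and $\dim H$ is the rank of $A$. We view the weights as linear forms on $H$. If $A$ is solvable, they vanish on $H\cap A^2$ by Lie's theorem. If $K_\alpha=0$, then $hs=-sh$ for $h\in H$ and $s\in A_\alpha$.

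\begin{Lem}\label{weights}
Let $\alpha\neq0$ be a weight.
\begin{enumerate}
\item Suppose that $A_\alpha$ has a basis $s,a$ with $K_\alpha=\la a\ra$. Write $hs=-\alpha(h)s+f(h)a$ and $sh=\alpha(h)s+f'(h)a$. Then $f(hk)=-\alpha(h)f'(k)$ for $h,k\in H$. Replacing $s$ by $s+ca$ replaces $f$ by $f+c\alpha$.
\item Suppose that $H^2=0$, and let $x\in H$ satisfy $\alpha(x)=1$. Then $S=xA_\alpha$ is a complement to $K_\alpha$ in $A_\alpha$, $SH\subset S$, and $xs=-sx$ for $s\in S$. For $y\in H$, the map $S\to K_\alpha$, $s\mapsto ys+sy$, commutes with all $R_h$, $h\in H$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), compare the coefficients of $a$ in $(hs)k=(hk)s+h(sk)$. In (2), the same identity shows that left and right multiplications by $H$ commute. The space $xA_\alpha$ maps onto $\g_\alpha$, and its dimension is at most $\dim\g_\alpha$ because $xK=0$. Finally, $x(xs)+(xs)x=x(xs+sx)=0$.
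\end{proof}

The Cartan subalgebras of $\g$ form a variety of dimension $p=\dim\g-\dim\h$. They are conjugate under the automorphisms of $A$ generated by the $\exp R_v$. So the decomposition $A=H\oplus N$ is unique up to an automorphism and depends on $p$ parameters. Consider an irreducible family of tables in a basis adapted to this decomposition. Suppose that it has $m_1$ parameters, and that the changes of basis in $GL(H)\times GL(N)$ keeping a general table in the family depend on $m_2$ parameters. Counting algebras together with a decomposition gives
\begin{equation}\label{dim}
\dim\overline{O(\mathfrak A)}=n^2+m_1-m_2-p .
\end{equation}

We use three published results.
\begin{itemize}
\item The variety $\mathcal C_q$ of pairs of commuting $q\times q$ matrices is irreducible of dimension $q^2+q$, and the simultaneously diagonalizable pairs are dense in it \cite{MT}.
\item The solvable radical of a Leibniz algebra has a complement that is a semisimple Lie subalgebra \cite{Bar}.
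\item The variety of five dimensional Lie algebras has seven components \cite{CD84}. In our tables they are given by $\A{32}$, $\A{33}$, $\A{34}$, $\A{38}$, $\A{44}$, $\A{57}$, $\A{58}$. In dimension four there are four components, given in the notation of \cite{IKV} by $\sll\oplus\CC$, $\mathfrak R_2$, $g_4(a,b)$, $g_5(a)$ (see also \cite{BS}).
\end{itemize}

\section{Main theorem}

The families $\A1,\dots,\A{58}$ are defined in Tables 1--3 of the Appendix.

\begin{Th}\label{main}
The variety $\Leib_5$ has exactly $58$ irreducible components, namely
$$\overline{O(\A1)},\ \dots,\ \overline{O(\A{58})}.$$
Their dimensions are given in the tables, and $\dim\Leib_5=24$. There are exactly $16$ rigid five dimensional Leibniz algebras:
$$\A9,\ \A{10},\ \A{20},\ \A{22},\ \A{23},\ \A{31},\ \A{39},\dots,\A{44},\ \A{55},\dots,\A{58}.$$
\end{Th}

The first step of the proof works in every dimension. Let $Part(m)$ be the number of partitions of $m$, with $Part(0)=1$.

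\begin{Th}\label{alln}
For $n\ge4$, the closed subset of $\Leib_n$ defined by $d\le2$ has exactly
$$3+\sum_{m=2}^n\left\lfloor\frac m2\right\rfloor Part(n-m)$$
irreducible components. Each of them is a component of $\Leib_n$. For $n\ge5$, exactly $\lfloor n/2\rfloor$ of them are orbit closures of rigid algebras.
\end{Th}

\subsection{Algebras with $d\le2$}
Take integers $k,l$ with $0\le l\le k-2$ and a partition $\pi$ of $n-k-l$. Arrange a basis of $V$ in chains $e_{i,0},e_{i,1},\dots$ $(i=1,2,3,\dots)$ of lengths $k,l,\pi_1,\pi_2,\dots$. Put
$$Ee_{i,j}=e_{i,j+1},\qquad De_{i,j}=(\lambda_i+j)e_{i,j},\qquad \xi=e_{1,1}^*+e_{2,0}^*,$$
where non-existent terms are zero, $\lambda_1=0$, $\lambda_2=1$, and the other $\lambda_i$ are parameters. Define the family $\mathfrak B(k,l,\pi)$ by
\begin{equation}\label{B}
uv=\xi(v)Eu-\xi(Ev)Du .
\end{equation}

\begin{Lem}\label{r2}
The sets $\overline{O(\mathfrak B(k,l,\pi))}$ are pairwise distinct and have dimension $n^2-2$. Their general members are tight with $\g\cong\rr$. Their union contains every algebra with $\g\cong\rr$.
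\end{Lem}
\begin{proof}
Let $\g=\la x,s\ra$ with $[s,x]=s$. Write the projection $A\to\g$ as $v\mapsto\eta(v)x+\xi(v)s$, and put $D=R_x$, $E=R_s$. The space $A$ is a module and the projection is a surjective module map exactly when $\eta=-\xi E$ and
\begin{equation}\label{DE}
[D,E]=E,\qquad \xi D=\xi,\qquad \xi E\ne0,\qquad \xi E^2=0 .
\end{equation}
The product is then \eqref{B}, and $E$ is nilpotent. The product determines $(D,E,\xi)$ up to the free action of the two dimensional group $Aut(\rr)$:
$$(D,E,\xi)\mapsto\big(D+cE,\ c'E,\ (\xi+c\,\xi E)/c'\big).$$

We classify the pairs $(E,\xi)$; this is a special case of \cite{AH}. Decompose $V^*$ into cyclic $\CC[E]$-modules. In a suitable Jordan basis, each component of $\xi$ is $0$, $e_{i,0}^*$ or $e_{i,1}^*$. If $m'\ge m$, there is a module map from a summand of length $m$ to one of length $m'$ with $e^*_{i,j}\mapsto e^*_{i',j}$. If $m'\ge m-1$, there is one with $e^*_{i,j}\mapsto e^*_{i',j-1}$. Using these maps to remove components, we bring $(E,\xi)$ to the form attached to some $(k,l,\pi)$.

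The highest power of $E$ dividing $\xi E$ is $E^{k-1}$. The highest power dividing $\xi$ is $E^{l-1}$ if $l>0$ and $E^{k-2}$ if $l=0$. Together with the Jordan type of $E$, this shows that $(k,l,\pi)$ is an invariant of the algebra.

For a fixed pair $(E,\xi)$, the solutions $D$ of \eqref{DE} form an affine space over the Lie algebra $\mathfrak z=\{Z\mid [Z,E]=0,\ \xi Z=0\}$ of its stabilizer. So the triples with given $(k,l,\pi)$ form an irreducible variety of dimension $n^2$. The corresponding algebras form an irreducible constructible set of dimension $n^2-2$. These sets are disjoint, so their closures are distinct.

Let $D$ be the diagonal solution with general $\lambda_i$. An element of $\mathfrak z$ commuting with $D$ is scalar on each chain. Indeed, the image of $e_{2,0}$ cannot involve $e_{1,1}$, because $E^le_{1,1}\ne0$. The scalars on the first two chains vanish since $\xi Z=0$. Thus $[\mathfrak z,D]$ and the variations of the $\lambda_i$ span $\mathfrak z$, and the orbits of $\mathfrak B(k,l,\pi)$ are dense in our set. Finally, this $D$ is invertible on $K$, so $K\subset A^{(+2)}$.
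\end{proof}

Now fix spaces $U=\la u_1,u_2\ra$ and $M$ with $\dim M=q$. Let $\mathcal Y_q$ be the variety of Leibniz structures on $A=U\oplus M$ with $A^2\subset M$ and $AM=0$. For a commuting pair $(\rho_1,\rho_2)$ on $M$, let $j$ be the codimension of $\rho_1M+\rho_2M$. Let $\mathcal C_{q,j}\subset\mathcal C_q$ be the set of pairs with a given $j$. Note that $j=0$ means that $0$ is not a weight. Let $\mathcal C'_q\subset\mathcal C_{q,1}$ consist of the pairs for which the weight $0$ has multiplicity one. It is irreducible of dimension $2(q-1)+\dim\mathcal C_{q-1}=q^2+q-2$.

\begin{Lem}\label{ab}
The variety $\mathcal Y_q$ has exactly two irreducible components, both of dimension $q^2+3q$. For their general members the pair $(R_{u_1}|_M,R_{u_2}|_M)$ is a general element of $\mathcal C_{q,0}$ and of $\mathcal C'_q$, respectively.
\end{Lem}
\begin{proof}
A point of $\mathcal Y_q$ is a commuting pair together with two solutions $(v_1,v_2)=(u_iu_1,u_iu_2)$, $i=1,2$, of the equation
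\begin{equation}\label{coc}
\rho_2v_1=\rho_1v_2 .
\end{equation}
So $\mathcal Y_q$ is cut out of $\mathcal C_q\times M^4$ by $2q$ equations, and all its components have dimension at least $q^2+3q$. Over $\mathcal C_{q,j}$ the solution space of \eqref{coc} has dimension $q+j$. Hence the preimages of $\mathcal C_{q,0}$ and $\mathcal C'_q$ are irreducible of dimension $q^2+3q$. It remains to prove that $\mathcal C_{q,j}\setminus\mathcal C'_q$ has codimension greater than $2j$ in $\mathcal C_q$ for $j\ge1$.

We use induction on $q$, the case $q=1$ being trivial. For a pair in $\mathcal C_{q,j}$, the hyperplanes $M'\supset\rho_1M+\rho_2M$ form a $\mathbb P^{j-1}$. The restriction to $M'$ lies in some $\mathcal C_{q-1,j'}$ with $j'\ge j-1$. Given $M'$ and a vector $a\notin M'$, the pair is determined by its restriction and by the solution $(\rho_1a,\rho_2a)$ of \eqref{coc} in $M'$. Suppose that the restriction runs over a subset of $\mathcal C_{q-1,j'}$ of codimension $c'$ in $\mathcal C_{q-1}$. By induction $c'\ge2j'$. The pair then runs over a set of dimension at most
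$$(q-1)+(q^2-q-c')+(q-1+j')-(j-1).$$
The codimension of this set is at least $c'-j'+j+1\ge j'+j+1\ge2j$.

Equality requires $j'=j-1$ and a restriction in $\mathcal C_{q-1,0}$ or $\mathcal C'_{q-1}$. In the first case the pair lies in $\mathcal C'_q$. In the second case $j=2$, so $\rho_1a\in\rho_1M'+\rho_2M'$. This excludes the solution $(z,0)$, where $z$ spans the zero weight space of $M'$. The inequality is therefore strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
The algebras with $d\le1$ are given by $uv=\eta(v)Du$ with $\eta\ne0$ and $\eta D=0$. They form an irreducible set of dimension $n^2-1$. For a general member, $D$ is diagonalizable with a simple eigenvalue $0$, and the algebra is tight with $d=1$.

Lemma \ref{ab} with $q=n-2$ covers the algebras with $\g=\CC^2$ by two irreducible sets. Their general members are described by the weight decomposition:
\begin{itemize}
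\item $H=U$ has zero multiplication and acts diagonally on $N=K$;
\item $H=U\oplus\la z\ra$ with $uv=b(u,v)z$ for $u,v\in U$, and $U$ acts diagonally on $N\subset K$.
\end{itemize}
In both cases they are tight with $d=2$. So both sets have dimension $q^2+3q+2q=n^2+n-6\ge n^2-2$. Hence they are not contained in the sets of Lemma \ref{r2}. They do not contain those sets either, because being non-abelian is an open condition on $\g$.

Thus there are no inclusions among all these sets. Each of them meets the open set of tight algebras with $d\le2$, and together they cover it. So they are components of $\Leib_n$. For each $m$ there are $\lfloor m/2\rfloor$ pairs $(k,l)$ with $k+l=m$, which gives the formula.

If $\pi$ is empty, then $\mathfrak B(k,l,\pi)$ is a single algebra. In all other families with $n\ge5$, the weights or the form $b$ give a continuous invariant.
\end{proof}

For $n=5$ these components are given by $\A1,\dots,\A{10}$, $\A{35}$ and $\A{45}$. To pass from $\mathfrak B(k,l,\pi)$ to Table 1, take $x=-e_{1,0}$, $s_1=e_{1,1}$ and, if $l=1$, $a_1=e_{1,1}-e_{2,0}$.

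\subsection{Quotients of rank one}

\begin{Lem}\label{one}
Let $A\in\Leib_5$ be solvable, with $d\in\{3,4\}$ and $\g$ of rank one. Then $A\in\overline{O(\A i)}$ for some $11\le i\le31$. For $11\le i\le30$ these sets are pairwise distinct and have dimension $25-d$.
\end{Lem}
\begin{proof}
Choose $x\in A$ whose image spans $\h$. Then $\g=\h\oplus[\g,\g]$, and $x$ acts on the nilpotent algebra $[\g,\g]$ by an invertible derivation $D$. Identify $[\g,\g]$ with a subspace $S\subset A$ by the section $s\mapsto-x(D^{-1}s)$. Denote $R_x|_K$ also by $D$. For $s,t\in S$ and $a\in K$ we can write
$$xx=w,\quad xs=-Ds,\quad sx=Ds+c(s),\quad st=[s,t]+\sigma(s,Dt),\quad as=\rho(s)a,$$
where $w$, $c(s)$ and $\sigma(s,t)$ lie in $K$. Since $\dim K\le2$, Lie's theorem gives $\rho(S)\rho(S)=0$ and $\rho([S,S])=0$.

Apply the relations $R_{Ds}=[R_x,R_s]$ and $R_{[s,t]}=[R_t,R_s]$ to $x$. They give $c(Ds)=-\rho(s)w$ and the symmetry of $\sigma$. On $S$ and $K$, the first relation says that $D\in\mathfrak{gl}(S)\oplus\mathfrak{gl}(K)$ annihilates the tensor $\Theta=([\,,],\rho,\sigma)$. On $r\in S$, the second one gives
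\begin{equation}\label{sig}
\sigma([r,s],Dt)-\sigma([r,t],Ds)-\sigma(r,D[s,t])=\rho(s)\sigma(r,Dt)-\rho(t)\sigma(r,Ds).
\end{equation}
There are no other conditions. We now list the possible $\Theta$ up to $G=GL(S)\times GL(K)$. We view $\sigma$ as a $K$-valued quadratic form in the coordinates $y_i$ dual to a basis $s_i$ of $S$.

\begin{itemize}
\item $\dim S=2$ and $\rho=0$. Here $S$ is abelian and \eqref{sig} is void. The components of $\sigma$ span a space of binary forms equivalent to one of $0$, $\la y_1^2\ra$, $\la y_1y_2\ra$, $\la y_1^2,y_1y_2\ra$, $\la y_1^2,y_2^2\ra$. These five orbits correspond to $\A{11},\dots,\A{15}$.

\item $\dim S=2$ and $\rho\ne0$. In suitable bases, $\rho(s)a_1=y_1(s)a_2$ and $\rho(s)a_2=0$. The form $y_1D$ is a nonzero multiple of $y_1$. So for $\sigma=\sigma_1a_1+\sigma_2a_2$, equation \eqref{sig} means that $\sigma_1\in\la y_1^2\ra$. We may still use the changes of coordinates preserving $\la y_1\ra$ and $\la a_2\ra$. If $\sigma_1=0$, they bring $\sigma_2$ to exactly one of $0$, $y_1^2$, $y_1y_2$, $y_2^2$, $y_1^2+y_2^2$. If $\sigma_1=y_1^2$, then $\sigma_2$ is defined modulo $y_1^2$ and reduces to exactly one of $0$, $y_1y_2$, $y_2^2$. These eight orbits correspond to $\A{16},\dots,\A{23}$.

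\item $S=\CC^3$. Here $\rho=0$ and \eqref{sig} is void. The four possible ranks of $\sigma$ correspond to $\A{24},\dots,\A{27}$.

\item $S=\mathfrak n_3$ with $[s_1,s_2]=s_3$. Here $\rho=0$, and \eqref{sig} means that $\sigma(s_3,Ds)+\sigma(Ds_3,s)=0$, that is, $D\sigma(s_3,s)=0$ for all $s$. If $\sigma(s_3,S)=0$, the three possible ranks of $\sigma$ correspond to $\A{28},\A{29},\A{30}$.

Otherwise $DK=0$. Rescale $x$ so that $Ds_3=-s_3$. Then $\sigma(s_3,Ds)=\sigma(s_3,s)$, so the eigenvalues of $D$ on $S$ are $1,-2,-1$. In an eigenbasis the only nonzero value of $\sigma$ is $\sigma(s_1,s_3)$. Thus $A\cong\A{31}$ if $w\neq0$, and $A$ is a degeneration of $\A{31}$ if $w=0$.
\end{itemize}

For each of the twenty listed orbits, \eqref{sig} holds for every $D$ that annihilates $\Theta$ and is invertible on $S$. The pairs $(\Theta,D)$ with $D\Theta=0$ form a vector bundle over the orbit, of total dimension $\dim G$.

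The diagonal $D$ annihilating the chosen representative are those of Table 1. They form a self-centralizing subalgebra of the annihilator of $\Theta$. For $i\neq20$ this holds because their general eigenvalues are distinct on $S$ and distinct on $K$. For $i=20$ it holds because an operator on $S$ preserving both $\la y_1\ra$ and $\la y_1^2+y_2^2\ra$ infinitesimally is scalar. So they form a Cartan subalgebra, and a general $D$ is conjugate to one of them. In particular, a general $D$ is invertible. Replacing $x$ by $x-D^{-1}w$ then makes $w=0$ without changing $\Theta$. This proves that $A\in\overline{O(\A i)}$.

Formula \eqref{dim}, with $m_1=\dim G$, $m_2=\dim G+1$ and $p=d-1$, gives the dimension $n^2-d$. If $D$ is invertible and $w=0$, then $H=\la x\ra$ and $S=xA$. Rescaling $x$ only rescales $\sigma$, which preserves the orbit of $\Theta$. So this orbit is an invariant of the algebra, and the twenty sets are distinct.
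\end{proof}

\subsection{Quotients of higher rank}
Let $\mathcal W$ be the union of the $58$ sets of Theorem \ref{main}.

\begin{Lem}\label{four}
Let $A\in\Leib_5$ be solvable, with $d=4$ and $\dim\h\ge2$. Then $A\in\mathcal W$ or $A$ is deformable.
\end{Lem}
\begin{proof}
Let $\chi$ be the weight of the line $K$. If $\chi\ne0$, then $H\cong\h$. If $\chi=0$, then $K=\la z\ra$ with $zA=Az=0$, and $hs=-sh$ for $h\in H$, $s\in N$.

\smallskip
{\it Case 1: $\chi\neq0$ and $\dim\g_\alpha\le1$ for all $\alpha\ne0$.} Taking $h=k$ in Lemma \ref{weights}(1) gives $f'=0$. So the operators $R_h$, $h\in H$, are diagonal on $N$. A central element of $H$ killed by all weights therefore lies in $K\cap H=0$. The weights kill $H^2$, and a nonzero ideal of $H$ meets its center. It follows that $H^2=0$ and that the weights span $H^*$. Consequently $\dim H=2$ and $H\cap A^2=0$.

Let $s_1,s_2,a$ be a basis of $N$ with weights $\alpha,\beta,\chi$, where $a\in K$. Then $as_i=0$. The products $s_1s_2$ and $s_2s_1$ vanish if $\chi\ne\alpha+\beta$. If $\chi=\alpha+\beta$, then $\alpha,\beta$ are independent, and these products vanish because
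$$0=h(s_1s_2)=-\alpha(h)s_1s_2+\beta(h)s_2s_1\qquad(h\in H).$$
Up to exchanging $s_1$ and $s_2$, the table of $A$ can thus differ from that of $\A{37}$ only in two ways. Either $\chi=2\alpha$ and $s_1s_1\ne0$, or $\chi=\alpha$ and $f\notin\la\alpha\ra$ in Lemma \ref{weights}(1). These give $\A{42}$ and $\A{43}$.

\smallskip
{\it Case 2: $\chi\ne0$ and $\dim\g_\alpha=2$ for some $\alpha\ne0$.} Then $H=\la x,y\ra$ is abelian, with $\alpha(x)=1$ and $\alpha(y)=0$. If $y$ acts nontrivially on $\g_\alpha$, we add a multiple of $y$ to $x$ so that $x$ acts there as the identity. Take $S$ as in Lemma \ref{weights}(2), and put $Y=R_y|_S$ and $\varphi(s)=ys+sy$. We have $KS=0$, $\varphi(S)\subset K_\alpha$ and $SS\subset K_{2\alpha}$.

If $\varphi=0$ and $SS=0$, then $A$ is determined by $\chi$ and a commuting pair on $S$. So $A\in\overline{O(\A{37})}$.

Otherwise $\chi\in\{\alpha,2\alpha\}$. Then $Y\ne0$ because $y\notin K$, and $\varphi(Ys)=\varphi(s)y=0$. If $\chi=2\alpha$, the identities $x(ss')=y(ss')=(ss')y=0$ give
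$$ss'=s's,\qquad (Ys)s'=(Ys')s,\qquad (Ys)s'+s(Ys')=0 .$$
So in both cases the line $YS$ is killed by $\varphi$ and by the product on $S$. Let $P$ be a projection of $S$ onto this line. Replacing $Y$ by $Y+tP$ preserves the Leibniz identity and gives $\A{42}$ or $\A{43}$ for $t\ne0$.

\smallskip
{\it Case 3: $\chi=0$ and $\h$ is abelian.} Here $H=U\oplus\la z\ra$ and $uv=b(u,v)z$ for $u,v\in U$. If $\dim U=3$, then $A$ belongs to $\A{53}$.

Let $\dim U=4$. We may assume that $b$ is general. In an eigenbasis of $b^{-1}b^{T}$, it is the orthogonal sum of two forms with antidiagonal $2\times2$ matrices. In $\A{26}$ take the basis $x'=tx$, $u=s_3+a_1/t$, $s_1$, $s_2$, $a_1$. As $t\to0$, the nonzero products become
$$ux'=(\lambda+\mu-\nu)a_1,\quad x'u=\nu a_1,\quad s_1s_2=\mu a_1,\quad s_2s_1=\lambda a_1 .$$
This realizes a general $b$, so $A\in\overline{O(\A{26})}$.

Let $\dim U=2$. If $NN=0$, then $A$ is given by $b$ and a commuting pair on $N$, so $A\in\overline{O(\A{47})}$. Since squares lie in $K$, the only other possibility is that $N=\la s_1,s_2\ra$ has weights $\alpha,-\alpha$. Put $y=s_1s_2$. For $h\in H$ the Leibniz identity gives
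$$yh=0,\qquad hy=-\alpha(h)(s_1s_2+s_2s_1).$$
If $y\in K$, then $s_2s_1=-y$ and $A$ belongs to $\A{51}$. If $y\notin K$, then $Hy\neq0$, because $\alpha(y)=0$. So we may take $z=s_1s_2+s_2s_1$. Choose $x\in H$ with $\alpha(x)=1$. Then $xy=-z$, and adding a multiple of $y$ to $x$ makes $xx=0$. This determines $A$. It is the limit as $t\to0$ of $\A{30}$ with $(\lambda,\mu)=(1,t-1)$, in the basis $x$, $s_1$, $s_2$, $y=s_1s_2$, $z=ta_1$.

\smallskip
{\it Case 4: $\chi=0$ and $\h$ is not abelian.} Then $\h$ is $\mathfrak n_3$, $\mathfrak n_3\oplus\CC$, or the four dimensional filiform algebra. Write $uv+vu=2B(u,v)z$. The identity $(uv+vu)w=0$ says that $B$ is an invariant form on $\g$. There is at most one nonzero weight, so the kernel of $B$ contains the image of $N$. Hence $\g/\ker B$ is a quotient of $\h$ with a nondegenerate invariant form. In such a Lie algebra the dimension of the center equals the codimension of the derived algebra. This fails for the three algebras above, so $\g/\ker B$ is abelian.

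It follows that $uv=[u,v]+B(u,v)z$ for a Lie bracket on $A$. Conversely, this formula defines a Leibniz algebra for every Lie bracket that has $z$ in its center and takes values in $A^2+K$. So it suffices to deform the bracket within this class.

Suppose that $\dim[\h,\h]=1$. Then $H=U\oplus\la e,z\ra$ with
$$[u,v]=\varepsilon(u,v)e+\theta(u,v)z,\qquad [e,u]=\beta(u)z .$$
The Jacobi identity reads $\varepsilon\wedge\beta=0$. Since $\dim U\le 3$, this linear equation has nonzero solutions $\beta$, and we may assume $\beta\ne0$. Setting $[e,u]=\beta(u)(z+te)$ and keeping the other brackets gives a Lie algebra of smaller rank.

If $\h$ is filiform, the Jacobi identity gives a basis in which the nonzero brackets are
$$[e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_1,e_4]=\kappa z,\quad [e_2,e_3]=\kappa'z .$$
Here we set $[e_1,e_4]=\kappa z+te_4$. In both situations $A$ is deformable.
\end{proof}

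\begin{Lem}\label{three}
Let $A\in\Leib_5$ be solvable, with $d=3$ and $\dim\h\ge2$. Then $A\in\mathcal W$ or $A$ is deformable.
\end{Lem}
\begin{proof}
We have $\dim K=2$, and $\g$ is $\rr\oplus\CC$, $\CC^3$ or $\mathfrak n_3$.

\smallskip
{\it Case 1: $\g=\rr\oplus\CC$.} Let $\alpha$ be the nonzero weight of $\g$, and let $s\in A_\alpha\setminus K$.

Suppose that $K_0=0$. Then $H=\la x,y\ra$ is abelian, with $\alpha(x)=1$ and $\alpha(y)=0$. By Lemma \ref{weights}(2) we may assume $sx=-xs=s$ and $sy=0$. The vectors $ss$ and $ys$ of $K$ are then zero or common eigenvectors of $H$, of weights $2\alpha$ and $\alpha$. So they are killed by $Y=R_y|_K$, and $Y\neq0$ because $y\notin K$.
\begin{itemize}
\item If $Ks\ne0$, then $K$ has weights $\beta$ and $\alpha+\beta$, and $Y$ is a nonzero scalar. So $ss=ys=0$ and $A\cong\A{39}$.
\item If $Ks=0$ and $ss=ys=0$, then $A$ is given by a commuting pair on $K$ and lies in $\overline{O(\A{36})}$.
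\item Otherwise exactly one of $ss$, $ys$ is nonzero. Call it $a$, and let $\chi$ be its weight. The operators $R_h-\chi(h)$ on $K$ commute and kill $a$, so they are multiples of one operator $F$ of rank one. Approximate $F$ by non-nilpotent operators with the same kernel. This approximates $A$ by algebras isomorphic to $\A{40}$ or $\A{41}$.
\end{itemize}

Suppose that $K_0=\la z\ra$ is a line. Then $H=U\oplus\la z\ra$ with $uv=b(u,v)z$, and $K=\la z,a\ra$ with $a$ of weight $\chi\ne0$. We have $ss\in K_{2\alpha}$ and $as\in K_{\chi+\alpha}$. So for $\chi\ne\alpha$ the algebra belongs to $\A{46}$, $\A{48}$ or $\A{49}$. For $\chi=\alpha$ we use Lemma \ref{weights}(1). If $f(z)=0$, then $f'=0$ and $A$ belongs to $\A{50}$. Otherwise we may take $f(z)=1$ and $U=\ker f$, and the table of $A$ is
$$uv=-\alpha(u)f'(v)z,\quad us=-\alpha(u)s,\quad su=\alpha(u)s+f'(u)a,\quad zs=a .$$
This is the limit as $t\to0$ of $\A{39}$ with $\beta=-tf'$, where we replace $u\in U$ by $u+\alpha(u)a_1/t$ and put $s=s_1-a_2/t$, $z=a_1$, $a=a_2$.

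Suppose that $K_0=K$. Then $A=H\oplus\la s\ra$ with $H\in\mathcal Y_2$, $sh=-hs=\alpha(h)s$ and $ss=0$. These formulas give a Leibniz algebra for every member of $\mathcal Y_2$ in place of $H$. By Lemma \ref{ab} the non-nilpotent members are dense in $\mathcal Y_2$, so $A$ is deformable.

\smallskip
In the two remaining cases $\g$ is nilpotent. It acts on the plane $K$ by commuting operators, which span a space of dimension at most two. If $K_0=0$, then $H\cong\g$, and some nonzero central element of $H$ acts trivially on $K$. That element would lie in $K\cap H=0$. Hence $K_0\ne0$, and $R_u|_K=\chi(u)E$ for a nonzero character $\chi$ of $\g$ and an operator $E$ of rank at most one.

\smallskip
{\it Case 2: $\g=\CC^3$.} If $E=0$, then $A$ belongs to $\A{54}$. Otherwise let $U$ be a complement to $K$. The Leibniz identity says that $uv\in\ker E$ whenever $u,v\in U$ and $\chi(v)=0$. So we may approximate $E$ by non-nilpotent operators with the same kernel, and $A\in\overline{O(\A{52})}$.

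\smallskip
{\it Case 3: $\g=\mathfrak n_3$.} Let $U=\la u_1,u_2\ra$, and let $\varepsilon$ be the alternating form on $U$ with $\varepsilon(u_1,u_2)=1$. On $U\oplus\la e\ra\oplus K$ consider the tables
\begin{gather*}
uv=\varepsilon(u,v)e+B(u,v),\qquad ee=r,\qquad au_i=\rho_ia\quad(a\in K),\\
ue=-\alpha(u)e-P(u),\qquad eu=\alpha(u)e+Q(u).
\end{gather*}
Here $\alpha\in U^*$, $r\in K$, the maps $B,P,Q$ take values in $K$, and $B$ is symmetric. Put $\alpha_i=\alpha(u_i)$ and $B_{ij}=B(u_i,u_j)$. Such a table is Leibniz exactly when
\begin{equation}\label{sys}
\begin{gathered}
Q(u)-P(u)=\rho_2B(u,u_1)-\rho_1B(u,u_2),\\
(\rho_i-\alpha_i)P(u)=-\alpha(u)Q(u_i)-\varepsilon(u,u_i)r,\\
r=(\rho_2-\alpha_2)Q(u_1)-(\rho_1-\alpha_1)Q(u_2),\qquad \rho_ir=2\alpha_ir,\qquad[\rho_1,\rho_2]=0 .
\end{gathered}
\end{equation}
The algebra $A$ has such a table with $\alpha=0$, $\rho_1=E$, $\rho_2=0$. In this case the first equation defines $Q$, and the others reduce to $r=0$, $EP=0$ and $E^2B_{22}=0$.

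Suppose that $E\ne0$. Then $P(u)=\beta(u)k$, where $k$ spans $\ker E$ and $\beta\in U^*$ is unrestricted. We may assume $\beta\ne0$. We look for a deformation with the same $B$ and with $\alpha=t\beta$, $r=0$, $P(u)=\beta(u)k_t$. Define $Q$ by the first equation of \eqref{sys}. For commuting $\rho_1,\rho_2$ and $t\neq0$, the other equations follow from $(\rho_i-\alpha_i)k_t=-tQ(u_i)$, that is, from
$$\rho_1(k_t-tB_{12})=-t\rho_2B_{11},\qquad \rho_2(k_t+tB_{12})=t\rho_1B_{22}.$$
If $EB_{22}=0$, take $\rho_1=E$, $\rho_2=0$, $k_t=k+tB_{12}$. If $EB_{22}\ne0$, then $A$ is nilpotent, we may assume $k=EB_{22}$, and $B_{22},k$ is a basis of $K$. Take $k_t=k$ and $\rho_2=t\cdot id$, and for small $t$ define $\rho_1$ by
$$\rho_1B_{22}=k+tB_{12},\qquad\rho_1(k-tB_{12})=-t^2B_{11}.$$
In both situations we get $A$ at $t=0$ and algebras of smaller rank for $t\ne0$.

Suppose that $E=0$. Then $Q=P$, and $B$, $P$ are unrestricted. We may assume that $P$ is bijective. The binary cubic $B(u,u)\wedge P(u)$ vanishes at some $s\neq0$. Choose $x\in U$ with $\varepsilon(s,x)=1$ and replace $e$ by $sx$. Put
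$$c=P(s),\quad c'=P(x),\quad k=2B(s,x),\quad w=B(x,x),\quad B(s,s)=\kappa c .$$
For small $t$ put $\tau=2\kappa t$, and define $T\in End(K)$ by $Tc=\tau c$ and $T(c'+\tau k)=tk$. Consider the table
\begin{gather*}
xx=w,\quad sx=e,\quad ex=\tau e-ts+c'+Tk,\quad ax=Ta\quad(a\in K),\\
xs=-e+k,\quad ss=\kappa c,\quad es=c,\\
xe=-\tau e+ts-c',\quad se=(\kappa\tau-1)c,\quad ee=\kappa tc .
\end{gather*}
Evaluation on $x$, $s$, $e$ and $K$ gives
$$[R_x,R_s]=R_e,\qquad [R_x,R_e]=\tau R_e-tR_s,\qquad [R_s,R_e]=0 .$$
So this is a Leibniz algebra. It equals $A$ at $t=0$ and is not nilpotent for $t\ne0$. Hence $A$ is deformable.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every $A\in\Leib_5$ lies in $\mathcal W$. Let $A$ be non-solvable, so that $A=\sll+R$ with a two dimensional radical $R$. If $R\,\sll=0$, then $(uv)r=(ur)v-u(rv)=0$ for $u,v\in\sll$ and $r\in R$. So $A=\sll\oplus R$. Here $R$ is $\rr$ or has $d\le1$, and thus $A\cong\A{57}$ or $A\in\overline{O(\A{56})}$. Otherwise $R$ is an irreducible module. Its submodule $A^{(+2)}$ is $0$ or $R$, which gives $\A{58}$ or $\A{55}$.

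For solvable $A$ we use induction on the rank. If $d=5$, then $A$ is a Lie algebra and \cite{CD84} applies. If $d\le2$, then $A\in\mathcal W$ by the proof of Theorem \ref{alln}. In the other cases Lemmas \ref{one}, \ref{four} and \ref{three} show that $A\in\mathcal W$ or $A$ is deformable. A deformable algebra lies in the closed set $\mathcal W$ by the induction hypothesis.

Next we exclude inclusions among the $58$ irreducible sets. One sees from the tables that the general member of every family is tight, with the indicated $d$. So only families with the same $d$ have to be compared. For $d\le2$ this is done in Theorem \ref{alln}, and for $d=5$ in \cite{CD84}.

Let $d\in\{3,4\}$. The dimensions are given by Lemma \ref{one} and formula \eqref{dim}. The sets are pairwise distinct. For $\A{11},\dots,\A{30}$ this is part of Lemma \ref{one}. The general members of the other families are distinguished by solvability, by the ranks of $A$ and $\g$, and by the linear relations among the weights. So a set can only lie in one of larger dimension. Non-solvability is an open condition, and so is the condition that $\g$ has rank one. This leaves the following possibilities, each of which is excluded by a closed condition.

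\begin{itemize}
\item For $d=3$, the only set of dimension $24$ is $\overline{O(\A{54})}$. It consists of nilpotent algebras, so it contains no other family.
\item For $d=3$, the families of dimension $23$ are $\A{36}$, $\A{46}$, $\A{52}$. In them every operator $R_{uv}$ has rank at most one. In $\A{39}$, $\A{40}$, $\A{41}$, $\A{48}$, $\A{49}$, $\A{50}$ the element $s_1$ is a product and $R_{s_1}$ has rank two.
\item For $d=4$, the families of dimension $22$ are $\A{37}$, $\A{47}$, $\A{53}$. They satisfy $A^2A^2=0$, which fails in $\A{42}$ and $\A{51}$. In $\A{47}$ and $\A{53}$ we have $(uu)v=0$, which fails in $\A{43}$. In $\A{37}$ the map $u\mapsto uu$ vanishes on a hyperplane, while in $\A{43}$ it is a quadratic form of rank four times $a_1$.
\item The families $\A{24},\dots,\A{30}$ satisfy $(A^2A^2)A^2=0$, while $(s_1s_2)s_1\ne0$ in $\A{31}$.
\end{itemize}
Thus the $58$ sets are the irreducible components.

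An algebra is rigid exactly when its orbit is dense in a component. The $16$ families named in the theorem either have no parameters or depend only on a basis $\alpha,\beta$ of $U^*$. So they give rigid algebras. The members of $\A{54}$ have at least a six dimensional space of derivations, namely $Hom(U,\la z,z'\ra)$, so their orbits are not dense in a set of dimension $24$. In every other family, the weights up to $GL(U)$, or the form $b$ up to congruence, take infinitely many values. These are invariants by the conjugacy of Cartan subalgebras, so there is no dense orbit.
\end{proof}

\subsection{Dimension four}
In this subsection the names $\mathfrak L_i$ and $\mathfrak R_i$ are those of \cite{IKV}.

\begin{corollary}
The variety $\Leib_4$ has $17$ irreducible components and $6$ rigid algebras. The components are the $16$ listed in \cite[Theorem 2]{IKV} and the orbit closure of the rigid algebra $\mathfrak B(3,1,\varnothing)$:
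$$e_2e_1=-e_1e_2=e_2,\quad e_3e_1=e_3,\quad e_4e_1=2e_4,\quad e_2e_2=e_3e_2=e_4 .$$
\end{corollary}
\begin{proof}
Theorem \ref{alln} gives eight components with $d\le2$. Those with abelian $\g$ are given by $\mathfrak L_{23}^{a,b}$, $\mathfrak R_1$, $\mathfrak L_{18}^a$. The families $\mathfrak B(2,0,(1,1))$, $\mathfrak B(2,0,(2))$, $\mathfrak B(3,0,(1))$, $\mathfrak B(4,0,\varnothing)$ are $\mathfrak L_{22}^{a,b}$, $\mathfrak L_4^a$, $\mathfrak L_{10}^a$, $\mathfrak L_{44}$. The eighth is $\mathfrak B(3,1,\varnothing)$.

As observed in \cite{IKV}, the four Lie components are components of $\Leib_4$. Indeed, $\sll\oplus\CC$ is the only non-solvable algebra, and the general members of the other three are tight.

Let $A$ be solvable with $d=3$. If $\g$ has rank one, the proof of Lemma \ref{one} applies with $\dim S=2$, $\dim K=1$ and $\rho=0$. The three ranks of $\sigma$ give $\mathfrak L_{21}^{a,b}$, $\mathfrak L_9^a$, $\mathfrak L_8^a$. Otherwise we follow the proof of Lemma \ref{four}. Case 1 gives $\mathfrak R_3$, Case 2 does not occur, and in Case 4 the algebra is deformable. Case 3 with $\dim U=2$ gives the closure of the family $\mathfrak L_{15}^a$. In Case 3 with $\dim U=3$, a general $b$ is the orthogonal sum of a line and an antidiagonal plane. It is a limit of the family with weights $(\lambda,\nu\,|\,2\lambda)$ and $s_1s_1=a_1$, in the basis $tx$, $s_2+a_1/t$, $s_1$, $a_1$.

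The five resulting sets are distinct and have dimension $13$ by \eqref{dim}. Their general members are tight with $d=3$. So they are components, and only $\mathfrak R_3$ is rigid among them. The rigid algebras are therefore $\sll\oplus\CC$, $\mathfrak R_1$, $\mathfrak R_2$, $\mathfrak R_3$, $\mathfrak L_{44}$ and $\mathfrak B(3,1,\varnothing)$.
\end{proof}

\section{Appendix: Tables}

An algebra of Table 1 or 2 is spanned by a space $U$, vectors $s_1,\dots,s_p$, $a_1,\dots,a_q$ and, where indicated, $z$ and $z'$. The weights $(\alpha_1,\dots,\alpha_p\,|\,\beta_1,\dots,\beta_q)$ stand for the products
$$s_iu=-us_i=\alpha_i(u)s_i,\qquad a_ju=\beta_j(u)a_j\qquad(u\in U).$$
A formula for $us_1$ in a table replaces the one above. All products not mentioned are zero. In Table 1 we have $U=\la x\ra$, the weights are given by their values at $x$, and $\lambda,\mu,\nu,\kappa\in\CC$ are parameters. In Table 2 the parameters are $\alpha,\beta,\gamma\in U^*$ and bilinear forms $b,b'$ on $U$. In $\A{39},\dots,\A{44}$ the forms $\alpha,\beta$ are independent. The last column is the dimension of the component.

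\medskip

Table 1. {\it Solvable families with $\g$ of rank one.}

{\footnotesize
\begin{longtable}{l|l|l|c|c}
 & Weights & Further products & $d$ & $\dim$\\ \hline\hline
$\A1$ & $(\,|\,\lambda,\mu,\nu,\kappa)$ & & 1 & 24\\ \hline
$\A2$ & $(1\,|\,\lambda,\mu,\nu)$ & & 2 & 23\\
$\A3$ & $(1\,|\,\lambda,\lambda+1,\mu)$ & $a_1s_1=a_2$ & 2 & 23\\
$\A4$ & $(1\,|\,\lambda,\lambda+1,\lambda+2)$ & $a_1s_1=a_2,\ a_2s_1=a_3$ & 2 & 23\\
$\A5$ & $(1\,|\,2,\lambda,\mu)$ & $s_1s_1=a_1$ & 2 & 23\\
$\A6$ & $(1\,|\,2,\lambda,\lambda+1)$ & $s_1s_1=a_1,\ a_2s_1=a_3$ & 2 & 23\\
$\A7$ & $(1\,|\,1,2,\lambda)$ & $s_1s_1=a_1s_1=a_2$ & 2 & 23\\
$\A8$ & $(1\,|\,2,3,\lambda)$ & $s_1s_1=a_1,\ a_1s_1=a_2$ & 2 & 23\\
$\A9$ & $(1\,|\,1,2,3)$ & $s_1s_1=a_1s_1=a_2,\ a_2s_1=a_3$ & 2 & 23\\
$\A{10}$ & $(1\,|\,2,3,4)$ & $s_1s_1=a_1,\ a_1s_1=a_2,\ a_2s_1=a_3$ & 2 & 23\\ \hline
$\A{11}$ & $(\lambda,\mu\,|\,\nu,\kappa)$ & & 3 & 22\\
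$\A{12}$ & $(\lambda,\mu\,|\,2\lambda,\nu)$ & $s_1s_1=a_1$ & 3 & 22\\
$\A{13}$ & $(\lambda,\mu\,|\,\lambda+\mu,\nu)$ & $s_1s_2=\mu a_1,\ s_2s_1=\lambda a_1$ & 3 & 22\\
$\A{14}$ & $(\lambda,\mu\,|\,2\lambda,\lambda+\mu)$ & $s_1s_1=a_1,\ s_1s_2=\mu a_2,\ s_2s_1=\lambda a_2$ & 3 & 22\\
$\A{15}$ & $(\lambda,\mu\,|\,2\lambda,2\mu)$ & $s_1s_1=a_1,\ s_2s_2=a_2$ & 3 & 22\\
$\A{16}$ & $(\lambda,\mu\,|\,\nu,\lambda+\nu)$ & $a_1s_1=a_2$ & 3 & 22\\
$\A{17}$ & $(\lambda,\mu\,|\,\lambda,2\lambda)$ & $a_1s_1=s_1s_1=a_2$ & 3 & 22\\
$\A{18}$ & $(\lambda,\mu\,|\,\mu,\lambda+\mu)$ & $a_1s_1=a_2,\ s_1s_2=\mu a_2,\ s_2s_1=\lambda a_2$ & 3 & 22\\
$\A{19}$ & $(\lambda,\mu\,|\,2\mu-\lambda,2\mu)$ & $a_1s_1=s_2s_2=a_2$ & 3 & 22\\
$\A{20}$ & $(1,1\,|\,1,2)$ & $a_1s_1=s_1s_1=s_2s_2=a_2$ & 3 & 22\\
$\A{21}$ & $(\lambda,\mu\,|\,2\lambda,3\lambda)$ & $s_1s_1=a_1,\ a_1s_1=a_2$ & 3 & 22\\
$\A{22}$ & $(1,2\,|\,2,3)$ & $s_1s_1=a_1,\ a_1s_1=s_2s_1=a_2,\ s_1s_2=2a_2$ & 3 & 22\\
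$\A{23}$ & $(2,3\,|\,4,6)$ & $s_1s_1=a_1,\ a_1s_1=s_2s_2=a_2$ & 3 & 22\\ \hline
$\A{24}$ & $(\lambda,\mu,\nu\,|\,\kappa)$ & & 4 & 21\\
$\A{25}$ & $(\lambda,\mu,\nu\,|\,2\lambda)$ & $s_1s_1=a_1$ & 4 & 21\\
$\A{26}$ & $(\lambda,\mu,\nu\,|\,\lambda+\mu)$ & $s_1s_2=\mu a_1,\ s_2s_1=\lambda a_1$ & 4 & 21\\
$\A{27}$ & $(\lambda,\mu,\frac{\lambda+\mu}2\,|\,\lambda+\mu)$ & $s_1s_2=\mu a_1,\ s_2s_1=\lambda a_1,\ s_3s_3=a_1$ & 4 & 21\\
$\A{28}$ & $(\lambda,\mu,\lambda+\mu\,|\,\nu)$ & $s_1s_2=-s_2s_1=s_3$ & 4 & 21\\
$\A{29}$ & $(\lambda,\mu,\lambda+\mu\,|\,2\lambda)$ & $s_1s_2=-s_2s_1=s_3,\ s_1s_1=a_1$ & 4 & 21\\
$\A{30}$ & $(\lambda,\mu,\lambda+\mu\,|\,\lambda+\mu)$ & $s_1s_2=s_3+\mu a_1,\ s_2s_1=-s_3+\lambda a_1$ & 4 & 21\\
$\A{31}$ & $(1,-2,-1\,|\,0)$ & $s_1s_2=-s_2s_1=s_3,\ s_3s_1=-s_1s_3=xx=a_1$ & 4 & 20\\ \hline
$\A{32}$ & $(\lambda,\mu,\nu,\kappa\,|\,)$ & & 5 & 20\\
$\A{33}$ & $(\lambda,\mu,\lambda+\mu,\nu\,|\,)$ & $s_1s_2=-s_2s_1=s_3$ & 5 & 20\\
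$\A{34}$ & $(\lambda,\mu,\lambda+\mu,2\lambda+\mu\,|\,)$ & $s_1s_2=-s_2s_1=s_3,\ s_1s_3=-s_3s_1=s_4$ & 5 & 20\\ \hline
\end{longtable}}

Table 2. {\it Solvable families with $\g$ of higher rank. The numbers $m_1,m_2$ are those of \eqref{dim}.}

{\footnotesize
\begin{longtable}{l|l|l|c|c|c}
 & Weights & Further products & $m_1,m_2$ & $d$ & $\dim$\\ \hline\hline
\multicolumn{6}{c}{$\dim U=2$, \ $UU=0$}\\ \hline
$\A{35}$ & $(\,|\,\alpha,\beta,\gamma)$ & & 6, 7 & 2 & 24\\
$\A{36}$ & $(\alpha\,|\,\beta,\gamma)$ & & 6, 7 & 3 & 23\\
$\A{37}$ & $(\alpha,\beta\,|\,\gamma)$ & & 6, 7 & 4 & 22\\
$\A{38}$ & $(\alpha,\beta,\gamma\,|\,)$ & & 6, 7 & 5 & 21\\
$\A{39}$ & $(\alpha\,|\,\beta,\alpha+\beta)$ & $a_1s_1=a_2$ & 4, 6 & 3 & 22\\
$\A{40}$ & $(\alpha\,|\,2\alpha,\beta)$ & $s_1s_1=a_1$ & 4, 6 & 3 & 22\\
$\A{41}$ & $(\alpha\,|\,\alpha,\beta)$ & $us_1=-\alpha(u)s_1+\beta(u)a_1$ & 4, 6 & 3 & 22\\
$\A{42}$ & $(\alpha,\beta\,|\,2\alpha)$ & $s_1s_1=a_1$ & 4, 6 & 4 & 21\\
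$\A{43}$ & $(\alpha,\beta\,|\,\alpha)$ & $us_1=-\alpha(u)s_1+\beta(u)a_1$ & 4, 6 & 4 & 21\\
$\A{44}$ & $(\alpha,\beta,\alpha+\beta\,|\,)$ & $s_1s_2=-s_2s_1=s_3$ & 4, 6 & 5 & 20\\ \hline
\multicolumn{6}{c}{$\dim U=2$, \ $uv=b(u,v)z$}\\ \hline
$\A{45}$ & $(\,|\,\alpha,\beta)$ & & 8, 9 & 2 & 24\\
$\A{46}$ & $(\alpha\,|\,\beta)$ & & 8, 9 & 3 & 23\\
$\A{47}$ & $(\alpha,\beta\,|\,)$ & & 8, 9 & 4 & 22\\
$\A{48}$ & $(\alpha\,|\,2\alpha)$ & $s_1s_1=a_1$ & 6, 8 & 3 & 22\\
$\A{49}$ & $(\alpha\,|\,{-\alpha})$ & $a_1s_1=z$ & 6, 8 & 3 & 22\\
$\A{50}$ & $(\alpha\,|\,\alpha)$ & $us_1=-\alpha(u)s_1+\beta(u)a_1$ & 8, 10 & 3 & 22\\
$\A{51}$ & $(\alpha,-\alpha\,|\,)$ & $s_1s_2=-s_2s_1=z$ & 6, 8 & 4 & 21\\ \hline
\multicolumn{6}{c}{$\dim U=3$, \ $uv=b(u,v)z$}\\ \hline
$\A{52}$ & $(\,|\,\alpha)$ & & 12, 14 & 3 & 23\\
$\A{53}$ & $(\alpha\,|\,)$ & & 12, 14 & 4 & 22\\ \hline
\multicolumn{6}{c}{$\dim U=3$, \ $uv=b(u,v)z+b'(u,v)z'$}\\ \hline
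$\A{54}$ & none & & 18, 19 & 3 & 24\\ \hline
\end{longtable}}

Table 3. {\it Non-solvable algebras. Here $M$ is the two dimensional irreducible right $\sll$-module.}

{\footnotesize
\begin{longtable}{l|l|c|c|c}
 & Description & $m_1,m_2,p$ & $d$ & $\dim$\\ \hline\hline
$\A{55}$ & $\sll+M$ with $\sll\,M=MM=0$ & 0, 2, 2 & 3 & 21\\
$\A{56}$ & $\sll\oplus\la x,a\ra$ with $ax=a$ & 0, 2, 2 & 4 & 21\\
$\A{57}$ & $\sll\oplus\rr$ & 0, 2, 3 & 5 & 20\\
$\A{58}$ & the Lie algebra $\sll\ltimes M$ & 0, 2, 4 & 5 & 19\\ \hline
\end{longtable}}

\end{document}
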